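\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\Pout}{P_{\rm out}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bth}{\boldsymbol{\theta}}
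\newcommand{\hx}{\hat{\bx}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Attaining the Bayes-Optimal Error of Every Block Gaussian Design\\ via Spatial Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study signal estimation in a generalized linear model (GLM) whose sensing matrix can be designed. Pascual Cobo, Hsieh and Venkataramanan used spatial coupling and approximate message passing to reach the minimum mean-squared error (MMSE) of the i.i.d.\ Gaussian design, under smoothness, asymmetry and uniqueness conditions. We remove these conditions and replace the i.i.d.\ benchmark by an arbitrary block Gaussian design. For any such design we construct a coupled one, with no more measurements and no greater measurement strength, on which an efficient algorithm exceeds the MMSE of the given design by an arbitrarily small amount at most. The prior needs only a finite variance, and the output channel only a finite mutual information. Sign-symmetric models are covered up to the global sign, and the coupling parameters and the number of iterations are explicit. Consequently, the best error over block Gaussian designs is the same for efficient and for unrestricted estimators. It can be strictly below the i.i.d.\ MMSE. For mixtures of discrete and absolutely continuous priors with information dimension $d$, we also prove that the reconstruction threshold is $d$ for noiseless phase retrieval and $2d$ for noiseless rectified linear regression.
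\end{abstract}

\section{Introduction}

In a generalized linear model (GLM), an unknown signal $\bx\in\reals^n$ is observed through
\begin{equation}\label{eq:glm}
y_i=\varphi(z_i,\varepsilon_i),\qquad z_i=(\bA\bx)_i,\qquad i\in[m].
\end{equation}
The matrix $\bA\in\reals^{m\times n}$ and the function $\varphi$ are known, and the $\varepsilon_i$ are noise variables. Linear regression, phase retrieval, 1-bit compressed sensing and rectified linear regression all have this form. We draw the entries of $\bx$ from a prior $P_X$, and let $m,n\to\infty$ with $m/n\to\delta$.

When $\bA$ can be designed, two questions arise: i) How small can the mean-squared error (MSE) be, for a given number and strength of measurements? ii) Does the answer change if the estimator must be efficient? We answer both for \emph{block Gaussian designs}, that is, matrices with independent centered Gaussian entries whose variances are constant on finitely many blocks. This class contains i.i.d., power-allocated and spatially coupled matrices.

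For the i.i.d.\ Gaussian design, the limiting minimum MSE (MMSE) is known for linear models \cite{RP,BMDK} and for GLMs \cite{BKMMZ}. Linear models with a block structure are studied in \cite{TLB}. Generalized approximate message passing (GAMP) \cite{Rangan,JM} is efficient, but its error is often well above the MMSE. In sign-symmetric models it can be started from a spectral estimate \cite{MV,ZJVM} or, for phase retrieval, from a random vector \cite{CSX}. These initializations do not close the gap. For some channels there is evidence that efficient estimation on the i.i.d.\ design requires $m/n\to\infty$ \cite{DPLB}.

Spatial coupling comes from coding theory \cite{FZ,KRU11} and was brought to compressed sensing in \cite{KP,KMSSZ}. Donoho et al.\ \cite{DJM} proved that it allows efficient reconstruction in the noiseless linear model when $\delta$ exceeds the upper R\'enyi information dimension of the prior. It has also been applied to rotationally invariant linear models \cite{Tak} and to sparse superposition codes over general channels \cite{BDM}.

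The closest work to ours is by Pascual Cobo, Hsieh and Venkataramanan \cite{PHV}. Their Theorem 3 and Corollary 3.1 state that spatially coupled GAMP (SC-GAMP) approaches the MMSE of the i.i.d.\ design. They require Lipschitz Bayes denoisers, a condition that fails for 1-bit measurements and for noiseless phase retrieval. They also exclude sign-symmetric models, assume that a potential function has a unique minimizer, and leave the coupling width and the number of iterations unspecified. They list sign symmetry, quantitative bounds and the noiseless thresholds as open problems.

\paragraph{Structure of the paper and main contributions.}
Section \ref{sec:model} describes a seeded coupling that can be applied to any block design, and the corresponding algorithm. Theorem \ref{thm:se} characterizes its performance for every measurable $\varphi$.

In Section \ref{sec:main}, Theorem \ref{thm:lower} bounds the error of every estimator on a design $\cD$ from below by a quantity $E^*(\cD)$. Theorem \ref{thm:sc} bounds the error of SC-GAMP at finite coupling width and finite iteration number. Together they give our main result, Theorem \ref{thm:main}: \emph{the MMSE of any block design can be approached or beaten efficiently on a coupled design of no greater cost.} For the i.i.d.\ benchmark this removes the smoothness, asymmetry and uniqueness conditions of \cite{PHV}. Other benchmarks can give a strictly smaller error.

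Section \ref{sec:noiseless} establishes the noiseless thresholds suggested in \cite[Sec.\ 6]{PHV}. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:disc} discusses what remains open.

\paragraph{Technical ideas.}
We couple on a cycle, so that coupling does not change the variance of any measurement, and start the decoding from an oversampled seed. Seeds, cyclic chains and normalized rows appear in \cite{KMSSZ,BMDK,BDM}. To estimate the seed for an arbitrary channel, we observe that at a suitable row variance either a linear estimator or a spectral estimator of the type in \cite{LuLi} succeeds. Our analysis of the coupled recursion adapts the shift argument of \cite{YJNP,KRU15}. We apply it along the trajectory and for vector states, and it uses no derivatives of the update functions.

The lower bound uses spatial coupling as a proof technique, an idea of \cite{GMU} that was applied to linear models in \cite{BMDK}. It combines interpolation in the style of \cite{GT}, decorrelation of the posterior by Gaussian side information \cite{EM}, and the analysis of a single additional measurement, as in \cite{RP}.

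\paragraph{Notation.}
We write $[n]=\{1,\ldots,n\}$. For $a,b\in\reals^C$ we set $\ip{a}{b}=\frac1C\sum_ca_cb_c$ and $\bar a=\ip{a}{\one}$. Inequalities and maxima ($\vee$) of vectors are entrywise. The variables $G,G'$ are independent standard Gaussians, and $Z_v\sim\normal(0,v)$. Logarithms are natural.

\section{Seeded Spatially Coupled GLMs}\label{sec:model}

\subsection{Model assumptions}

The entries of $\bx$ are i.i.d.\ copies of $X\sim P_X$, with $\rho=\E X^2<\infty$ and $\sigma^2=\var(X)>0$. The $\varepsilon_i$ are i.i.d., without loss of generality uniform on $[0,1]$. The signal, the noise and $\bA$ are independent. The function $\varphi$ is only assumed measurable, and $\Pout(\cdot\,|\,z)$ is the law of $\varphi(z,\varepsilon)$. We exclude the trivial case in which this law is the same for almost every $z$. This exclusion is used only in Lemma \ref{lem:seed}.

The channel is \emph{even} if $\Pout(\cdot\,|\,z)=\Pout(\cdot\,|-z)$ for almost every $z$. The model is \emph{symmetric} if the channel is even and $X$ has the same law as $-X$. In a symmetric model $\bx$ and $-\bx$ cannot be distinguished. We therefore set $\cL^\pm(\hx)=\frac1n\min_\pm\|\hx\mp\bx\|^2$ and use the loss
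\[
\cL(\hx)=\begin{cases}\cL^\pm(\hx)&\text{if the model is symmetric},\\ \frac1n\|\hx-\bx\|^2&\text{otherwise}.\end{cases}
\]
A statement ``$\lim\cL\le c$'' means that the loss converges, in probability and in mean, to a constant that is at most $c$.

\subsection{Block Designs and Their Coupling}

\begin{defi}[Block design]
A design $\cD$ consists of rates $\delta_1,\ldots,\delta_R>0$ and a matrix $W\in[0,\infty)^{R\times C}$ with nonzero rows $W_r$. The columns of $\bA$ form $C$ blocks of size $n/C+O(1)$, and its rows form $R$ blocks of sizes $\delta_rn+O(1)$. The entries are independent, with law $\normal(0,W_{rc}/n)$ in block $(r,c)$.
\end{defi}

In row block $r$, the variable $z_i$ converges in total variation to $Z_{v_r}$, where $v_r=\rho\ip{W_r}{\one}$. The \emph{sampling ratio} of $\cD$ is $\delta=\sum_r\delta_r$. As in \cite{PHV}, its \emph{measurement strength} is $\lim\frac1m\E\|\bA\bx\|^2=\sum_r\delta_rv_r/\delta$. We write $\MMSE_n(\cD)$ for the infimum of $\E\cL(\hx)$ over all estimators. The i.i.d.\ design of \cite{PHV} has $R=C=1$ and $W=1/\delta$.

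\begin{defi}[Seeded coupling]
Fix integers $1\le\omega<\Lambda$, a seed ratio $\beta>0$ and a seed variance $v_0>0$. Split each column block $c$ of $\cD$ into $\Lambda$ equal blocks $(c,\ell)$, with positions $\ell\in\mathbb Z/\Lambda\mathbb Z$. The $\omega$ positions $1-\omega,\ldots,0$ form the \emph{seed}. The design $\cD[\omega,\Lambda,\beta]$ has two kinds of rows.

1) \emph{Coupled rows.} For $r\in[R]$ and $k\in\mathbb Z/\Lambda\mathbb Z$ there is a block of rate $\delta_r/\Lambda$, with
\[
W_{(r,k),(c,\ell)}=\frac{\Lambda}{\omega}\,W_{rc}\,\one\{k-\ell\in\{0,\ldots,\omega-1\}\}.
\]

2) \emph{Seed rows.} There is one block of rate $\beta\omega/\Lambda$, with entry $v_0\Lambda/(\rho\omega)$ on the seed and $0$ elsewhere.
\end{defi}

The measurements in block $(r,k)$ have limiting variance $v_r$, and the seed measurements have limiting variance $v_0$. The next lemma converts the seed rows into a Gaussian observation of the seed coordinates $\bx_{\rm s}\in\reals^N$.

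\begin{lemma}\label{lem:seed}
There are $v_0\in(0,\min_rv_r]$ and $\beta_0<\infty$, depending only on the model and on $\min_rv_r$, with the following property. If $\beta\ge\beta_0/\sigma^2$, then from the seed measurements one can compute $\bu\in\reals^N$ such that
\[
\tfrac1N\|\bu-\sqrt{s_0}\,\xi\bx_{\rm s}-\bze\|^2\to0\quad\text{in probability}.
\]
Here $s_0\ge\beta/\beta_0$ is a constant, $\bze\sim\normal(0,I_N)$ and $\xi\in\{\pm1\}$. The variables $\bx,\xi,\bze$ are independent of each other, of the coupled rows and of the noise in those rows. Unless the model is symmetric, $\xi=1$.
\end{lemma}

We use these values of $v_0$ and $\beta_0$ throughout.

\begin{remark}
The chain in \cite{PHV} is not cyclic, and its boundary measurements have reduced variance. The proof of Theorem 3 there handles them by asserting that $\E\var(Z\,|\,P,Y)$ increases with $v$ at fixed $\tau$, in the notation of \eqref{eq:F} below. This is false for phase retrieval. At $v=\tau$ we have $P=0$ and $\E\{Z\,|\,Y\}=0$, so the quantity takes its largest possible value $\tau$, and it is smaller for $v>\tau$. The cyclic construction needs no such comparison, and we do not use that theorem.
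\end{remark}

\subsection{Spatially Coupled Generalized AMP}

Consider any block design, together with side information $u_j=\sqrt{\lambda_c}\,x_j+\zeta_j$ for $j$ in column block $c$. Here $\lambda_c\ge0$, and the $\zeta_j$ are independent standard Gaussians. Starting from $\hat x^0_j=f_{c,0}(u_j)$ and $\hat g^{-1}=0$, GAMP computes, for $i$ in row block $r$ and $j$ in column block $c$,
\begin{equation}\label{eq:gamp}
\begin{aligned}
p^t_i&=(\bA\hx^t)_i-\alpha^p_{r,t}\,\hat g^{t-1}_i,&\qquad \hat g^t_i&=g_{r,t}(p^t_i,y_i),\\
q^{t+1}_j&=(\bA^{\top}\hat g^t)_j-\alpha^q_{c,t}\,\hat x^t_j,&\hat x^{t+1}_j&=f_{c,t+1}(q^{t+1}_j,u_j).
\end{aligned}
\end{equation}
The \emph{denoisers} $f_{c,t},g_{r,t}$ are smooth, compactly supported and independent of $n$.

\emph{Seeded SC-GAMP} first computes the vector of Lemma \ref{lem:seed}. It then runs \eqref{eq:gamp} on the coupled rows, with this vector as side information on the seed and pure noise elsewhere. With fixed parameters it uses $O(n^2\log n)$ arithmetic operations and function evaluations.

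\paragraph{State evolution.}
Let $V_c=\sqrt{\lambda_c}X+G'$ and $\hat X_{c,0}=f_{c,0}(V_c)$. At step $t$, let $(P_r,Z_r)$ be centered Gaussian with covariance $\frac1C\sum_cW_{rc}\,\E\{(\hat X_{c,t},X)^{\top}(\hat X_{c,t},X)\}$. Evaluate $g_{r,t}$ at $(P_r,\varphi(Z_r,\varepsilon))$, and let a prime denote the derivative in the first argument. Define
\begin{equation}\label{eq:se}
\begin{gathered}
\mu_{c,t+1}=\sum_r\delta_rW_{rc}\,\frac{\E\{Z_rg_{r,t}\}-\E\{P_rZ_r\}\,\E g'_{r,t}}{v_r},\qquad
\nu_{c,t+1}=\sum_r\delta_rW_{rc}\,\E g_{r,t}^2,\\
\hat X_{c,t+1}=f_{c,t+1}\big(\mu_{c,t+1}X+\sqrt{\nu_{c,t+1}}\,G,\ V_c\big).
\end{gathered}
\end{equation}
The coefficients in \eqref{eq:gamp} are $\alpha^q_{c,t}=\sum_r\delta_rW_{rc}\E g'_{r,t}$ and $\alpha^p_{r,t}=\frac1C\sum_cW_{rc}\E f'_{c,t}$, with $\alpha^p_{r,0}=0$.

The Bayes-optimal version of this recursion involves two scalar functions. The first is $\mmse(s)=\E\var(X\,|\,\sqrt sX+G)$. For $0<\tau\le v$, the second is
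\begin{equation}\label{eq:F}
F_v(\tau)=\frac1\tau\,\E\big\{\E\{G\,|\,P,Y\}^2\big\},\qquad P\sim\normal(0,v-\tau),\quad Z=P+\sqrt\tau\,G,\quad Y=\varphi(Z,\varepsilon),
\end{equation}
where $P,G,\varepsilon$ are independent. The recursion is
\begin{equation}\label{eq:bayes}
e_c(0)=\mmse(\lambda_c),\qquad e_c(t+1)=\mmse\Big(\lambda_c+\sum_r\delta_rW_{rc}F_{v_r}\big(\ip{W_r}{e(t)}\big)\Big).
\end{equation}

\begin{theorem}\label{thm:se}
For every block design, every $T\ge0$ and every $\gamma>0$, there are denoisers for which $\frac1n\|\hx^T-\bx\|^2$ converges, in probability and in mean, to a constant that is at most $\overline{e(T)}+\gamma$.
\end{theorem}

The proof, given in Section \ref{sec:pf-se}, adds two approximation steps to the state evolution analysis of \cite{JM,PHV}.

\section{MMSE and the performance of seeded SC-GAMP}\label{sec:main}

Let $J(s)=2I(X;\sqrt sX+G)$. Recall that $J'=\mmse$, and that $\mmse$ is continuous, positive and decreasing, with $\mmse(0)=\sigma^2$ and $\mmse(s)\le1/s$ \cite{GSV,GWSV}. Define
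\[
\Phi(e)=\sup_{s\ge0}\,\{J(s)-se\},\qquad e\in[0,\sigma^2].
\]
This function is convex, non-increasing and continuous, and it is finite except possibly at $0$. It vanishes at $\sigma^2$ and is positive on $[0,\sigma^2)$. For $e=\mmse(s)$, the supremum is attained at $s$. For a vector $e$ we write $\Phi(e)=\frac1C\sum_c\Phi(e_c)$.

Lemma \ref{lem:F} in the appendix shows that $F_v$ is non-increasing, that $F_v(\tau)\le1/\tau$, and that
\begin{equation}\label{eq:K}
K_v(\tau):=\int_0^\tau F_v(t)\,dt=2I(Z;Y\,|\,P).
\end{equation}
We set $K_v(\tau)=K_v(v)$ for $\tau>v$. When finite, $K_v$ is concave and non-decreasing on $[0,\infty)$.

\begin{defi}[Potential function]
The potential of $\cD$ is
\[
U(e)=\Phi(e)-\sum_r\delta_r\int_{\ip{W_r}{e}}^{v_r}F_{v_r}(\tau)\,d\tau,\qquad e\in(0,\sigma^2]^C.
\]
\end{defi}

For the comparison with the MMSE we make one assumption.

\smallskip
\textbf{(F)} $I(Z_v;\varphi(Z_v,\varepsilon))<\infty$ for some $v>\max_rv_r$.
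\smallskip

It holds for every channel with finitely many outputs. It also holds when Gaussian noise is added before an arbitrary nonlinearity, or after one of polynomial growth. Under \textbf{(F)}, Lemma \ref{lem:F} shows that
\[
\cK(e):=\sum_r\delta_rK_{v_r}(\ip{W_r}{e})
\]
is finite, so $U$ equals $\Phi+\cK$ up to a constant. Thus $U$ extends to a continuous map from $[0,\sigma^2]^C$ to $(-\infty,\infty]$, and we can define
\[
E^*(\cD)=\min\big\{\bar e:\ e\text{ minimizes }U\text{ on }[0,\sigma^2]^C\big\}.
\]
Since $\Phi$ is non-increasing and each $K_v$ is subadditive,
\begin{equation}\label{eq:floor}
U(e\vee a_0\one)\le U(e)+\cK(a_0\one),\qquad\text{and}\quad\cK(a_0\one)\to0\ \text{ as }a_0\downarrow0.
\end{equation}

\begin{theorem}[Lower bound for block designs]\label{thm:lower}
Under \textbf{(F)}, every sequence of estimators on $\cD$ satisfies $\liminf_n\E\cL^\pm(\hx)\ge E^*(\cD)$. In particular, $\liminf_n\MMSE_n(\cD)\ge E^*(\cD)$.
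\end{theorem}

For $R=C=1$, the function $-U(e)/2$ is, up to a constant, the replica-symmetric expression $\inf_rf_{\rm RS}(\rho-e,r)$ of \cite{BKMMZ}. Under the hypotheses of that paper, its minimizer is the limiting MMSE whenever it is unique.

\subsection{Seeded SC-GAMP}

The next result does not need \textbf{(F)}.

\begin{theorem}\label{thm:sc}
Let $\cD$ be any design. Let $a\in(0,\sigma^2]^C$, $a_{\min}=\min_ca_c$ and $\beta\ge\beta_0/a_{\min}$. For all $1\le\omega<\Lambda$, $T\ge1$ and $\gamma>0$, there are denoisers for which seeded SC-GAMP on $\cD[\omega,\Lambda,\beta]$ satisfies
\begin{equation}\label{eq:sc}
\lim\cL(\hx^T)\le\gamma+\max\Big\{\bar b:\ a\le b\le\sigma^2\one,\ \ U(b)\le U(a)+\frac{\delta\sigma^2}{a_{\min}\,\omega}\Big(1+\frac\Lambda T\Big)\Big\}.
\end{equation}
\end{theorem}

If $U$ has several minimizers, \eqref{eq:sc} need not select the best one. We break such ties by leaving a small fraction of the signal unmeasured, which slightly raises the sampling ratio on the rest.

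\begin{theorem}[Bayes-optimality of seeded SC-GAMP]\label{thm:main}
Let $\cD$ be any design satisfying \textbf{(F)}, and let $\gamma\in(0,\sigma^2)$. There is a design whose sampling ratio and measurement strength are at most those of $\cD$, and on which seeded SC-GAMP satisfies
\[
\lim\cL(\hx^T)\ \le\ E^*(\cD)+5\gamma\ \le\ \liminf_{n\to\infty}\MMSE_n(\cD)+5\gamma.
\]
Its parameters are given in \eqref{eq:par1}--\eqref{eq:par2}. If $\E X^4<\infty$ and $E^*(\cD)$ is attained at a minimizer with positive entries, one can take $\omega=O(\gamma^{-3})$ and $\Lambda=T=O(\gamma^{-4})$.
\end{theorem}

\begin{proof}
Let $e^*$ be a minimizer of $U$ with mean $E^*(\cD)$. Choose
\begin{gather}
\eta=\frac1{\lceil\sigma^2/\gamma\rceil},\qquad\Delta=\eta\,\Phi(\sigma^2-\gamma),\qquad a_0\in(0,\gamma]\ \text{ with }\ \cK(a_0\one)\le\frac\Delta4,\label{eq:par1}\\
\beta=\frac{\beta_0}{a_0},\qquad\omega>\frac{8\delta\sigma^2}{a_0\Delta},\qquad T=\Lambda>\omega\max\Big\{1,\frac{\beta}{\eta\delta}\Big\}\ \text{ with }\ \eta\Lambda\in\mathbb N.\label{eq:par2}
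\end{gather}
Put $a=e^*\vee a_0\one$. By \eqref{eq:floor}, $U(a)\le\min U+\Delta/4$.

Let $\cD^+$ be $\cD$ with all rates multiplied by $1+\eta$. Its potential is $U^+=(1+\eta)U-\eta\Phi$. For $a\le b\le\sigma^2\one$, convexity and $\Phi(\sigma^2)=0$ give $\Phi(a_c)-\Phi(b_c)\ge\Phi(\sigma^2-b_c+a_c)$. Jensen's inequality then gives
\[
U^+(b)-U^+(a)\ge-\frac\Delta2+\eta\,\Phi\big(\sigma^2-(\bar b-\bar a)\big).
\]
Apply Theorem \ref{thm:sc} to $\cD^+$. By \eqref{eq:par2}, every $b$ in \eqref{eq:sc} has $U^+(b)-U^+(a)<\Delta/2$, and hence $\bar b<\bar a+\gamma$. The limiting loss on $\cD^+[\omega,\Lambda,\beta]$ is therefore at most $E^*(\cD)+3\gamma$.

This design has sampling ratio $(1+\eta)\delta+\beta\omega/\Lambda\le(1+2\eta)\delta$. Use it on a fraction $1/(1+2\eta)$ of the coordinates, and estimate the others by $\E X$. The result is a block design with $2\eta\Lambda C$ additional zero column blocks, and its sampling ratio is at most $\delta$. Its strength is a weighted average of $v_0$ and the strength of $\cD$, and $v_0\le\min_rv_r$. The loss increases by at most $2\eta\sigma^2\le2\gamma$. This proves the first inequality, and the second is Theorem \ref{thm:lower}.

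If $e^*$ has positive entries, the same argument applies with $a=e^*$ and $a_0=\min_ce^*_c$. Let $m_4=\E(X-\E X)^4$. We have $\mmse'(s)=-\E\{\var(X\,|\,\sqrt sX+G)^2\}\ge-m_4$ \cite{GWSV}. Thus $J(s)\ge\sigma^2s-m_4s^2/2$, and
\begin{equation}\label{eq:quad}
\Phi(\sigma^2-\gamma)\ge\gamma^2/(2m_4).
\end{equation}
So $1/\Delta=O(\gamma^{-3})$, which gives the stated orders.
\end{proof}

Theorems \ref{thm:lower} and \ref{thm:main} immediately answer the two questions of the introduction.

\begin{corr}[No computational gap]\label{cor:gap}
Suppose that $I(Z_v;\varphi(Z_v,\varepsilon))<\infty$ for all $v$. Consider all block designs that obey given upper bounds on the sampling ratio and the measurement strength. Over this class, the infimum of $\liminf_n\MMSE_n(\cD)$ and the infimum of the limiting loss of seeded SC-GAMP are both equal to $\inf_{\cD}E^*(\cD)$.
\end{corr}

This value can be strictly below the i.i.d.\ MMSE, as the standard device of time sharing shows. Let $X$ be uniform on $\{\pm1\}$, let $Y=\one\{|Z|>1\}$, and take $R=C=W=1$. By \eqref{eq:K}, $U(e)=\Phi(e)-2\delta I(P;Y)$ with $\var(P)=1-e$. The $\chi^2$ bound on divergence gives
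\[
I(P;Y)\le\frac{\var(\E\{Y\,|\,P\})}{\var(Y)}\le(1-e)^2,
\]
where the second step holds because the first Hermite coefficient of $Y$ vanishes. With \eqref{eq:quad}, we get $E^*=1$ for $\delta<1/4$. So on the i.i.d.\ design no estimator asymptotically beats $\hx=0$, even up to sign.

At a large enough ratio $\delta_1$ we have $U(1/2)<U(1)$, and so $E^*<1$. Applying Theorem \ref{thm:main} at ratio $\delta_1$ to a rational fraction at most $\delta/\delta_1$ of the coordinates gives an efficient scheme with loss below $1$, for every $\delta>0$.

\section{Noiseless Phase Retrieval and Rectified Linear Regression}\label{sec:noiseless}

Noiseless real-valued channels typically violate \textbf{(F)}, but Theorem \ref{thm:sc} still applies. Suppose that $y_i=\varphi(z_i)$, and define
\[
\kappa=\mathbb P\big(\varphi'(Z_\rho)\text{ exists and is nonzero}\big),\qquad\underline d=\liminf_{k\to\infty}\frac{H(\lfloor kX\rfloor)}{\log k}.
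\]
The number $\underline d$ is the lower R\'enyi information dimension of $P_X$. Phase retrieval, $\varphi(z)=z^2$, has $\kappa=1$. Rectified linear regression, $\varphi(z)=\max(z,0)$, has $\kappa=1/2$.

\begin{theorem}\label{thm:noiseless}
1) Suppose that $\kappa\delta>\underline d$. For every $\gamma>0$ there is a design with sampling ratio at most $\delta$ and strength at most $\rho$ on which seeded SC-GAMP has $\lim\cL\le\gamma$.

2) Consider phase retrieval or rectified linear regression, and let $d_{\rm ac}$ be the mass of the absolutely continuous part of $P_X$. If $\kappa\delta<d_{\rm ac}$, there is $c>0$ such that $\liminf_n\E\cL^\pm(\hx)\ge c$ for all estimators and all designs of sampling ratio at most $\delta$.
\end{theorem}

If $P_X$ has no singular continuous part, its information dimension $d$ exists and equals $d_{\rm ac}$ \cite{WV}. The thresholds are then exactly $d$ and $2d$. For example, for phase retrieval with a standard Gaussian prior the threshold is $1$, whereas Bayes-optimal GAMP on the i.i.d.\ design needs $\delta\approx1.13$ \cite{BKMMZ,CSX}. For this prior, lattice reduction also reaches ratio $1$ when the data are essentially exact \cite{SZB}. For a Bernoulli--Gaussian prior, the phase retrieval threshold in Theorem \ref{thm:noiseless} is the fraction of nonzero entries.

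\section{Proofs of main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:se}}\label{sec:pf-se}

\paragraph{Abstract AMP.}
We use the result of \cite[Theorem 1 and Sec.\ 3.5]{JM}, in the rectangular form with deterministic memory terms given in \cite[Theorem 4 and Remark 5.1]{PHV}. Let $M\in\reals^{m\times n}$ have i.i.d.\ $\normal(0,1/n)$ entries. Attach to each row and column index a side vector. These vectors are independent of $M$, i.i.d.\ within blocks, and have finite second moments. Let $\tilde f_t,\tilde g_t$ act row by row, as Lipschitz functions of the row and its side vector that may depend on the block. The function $\tilde f_0$ uses only the side vector, and $\tilde g_{-1}=0$. Consider the matrix iterates
\[
\mathsf E^t=M\tilde f_t(\mathsf H^t)-\tilde g_{t-1}(\mathsf E^{t-1})\mathsf B_t^\top,\qquad
\mathsf H^{t+1}=M^\top\tilde g_t(\mathsf E^t)-\tilde f_t(\mathsf H^t)\mathsf D_t^\top,
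\]
where $\mathsf B_t=\frac1C\sum_c\E\nabla\tilde f_t$ and $\mathsf D_t=\sum_r\delta_r\E\nabla\tilde g_t$. Then in each block, the empirical law of the rows and their side vectors converges in 2-Wasserstein distance. In the limit the row is centered Gaussian and independent of the side vector. Its covariance is $\frac1C\sum_c\E\tilde f_t\tilde f_t^\top$ for $\mathsf E^t$, and $\sum_r\delta_r\E\tilde g_t\tilde g_t^\top$ for $\mathsf H^{t+1}$. All expectations are taken under these limiting laws.

\paragraph{Smooth channels.}
Suppose that $\varphi\in C_c^\infty(\reals^2)$. We follow the change of variables in \cite{PHV}. Write $A_{ij}=\sqrt{W_{rc}}M_{ij}$, take side vectors $(x_j,u_j)$ and $\varepsilon_i$, and set
\begin{align*}
\tilde f_t(\mathsf H)_j&=\Big(\big(\sqrt{W_{rc}}\,f_{c,t}(\mathsf H_{jc}+\mu_{c,t}x_j,u_j)\big)_{r\in[R]},\ \big(\sqrt{W_{rc}}\,x_j\big)_{r\in[R]}\Big),\\
\tilde g_t(\mathsf E)_i&=\big(\sqrt{W_{rc}}\,g_{r,t}(\mathsf E_{ir},\varphi(\mathsf E_{i,R+r},\varepsilon_i))\big)_{c\in[C]},
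\end{align*}
with $f_{c,0}(u_j)$ at $t=0$. By Stein's lemma, the fraction in \eqref{eq:se} is the expected derivative of $g_{r,t}(p,\varphi(z,\varepsilon))$ in $z$. The memory terms in the entries $\mathsf E^t_{ir}$, $\mathsf E^t_{i,R+r}$ and $\mathsf H^{t+1}_{jc}$ are therefore $\alpha^p_{r,t}\hat g_i^{t-1}$, $0$ and $\alpha^q_{c,t}\hat x_j^t+\mu_{c,t+1}x_j$, respectively. By induction, these entries equal $p_i^t$, $z_i$ and $q_j^{t+1}-\mu_{c,t+1}x_j$. Hence
\begin{equation}\label{eq:selim}
\frac1n\|\hx^T-\bx\|^2\to\frac1C\sum_c\E(\hat X_{c,T}-X)^2\quad\text{in probability}.
\end{equation}

\paragraph{Measurable channels.}
Choose $\varphi_k\in C_c^\infty$ converging to $\varphi$ almost everywhere. Run \eqref{eq:gamp} on $y_i^{k}=\varphi_k(z_i,\varepsilon_i)$, with the same denoisers and the coefficients belonging to $\varphi_k$. In \eqref{eq:se} we may write $P_r=c_1Z_r+c_2G'$, where $c_1,c_2$ depend continuously on the covariance because $v_r>0$ is fixed. By dominated convergence, the quantities in \eqref{eq:se} are thus continuous in the covariance. For the same reason, by induction on $t$, their values for $\varphi_k$ converge to their values for $\varphi$, and so do $\alpha^p,\alpha^q$.

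The denoisers are bounded and Lipschitz, and $\|\bA\|_{\rm op}$ is bounded by a constant with probability tending to one. On that event, the normalized squared distance between the two outputs is at most a constant times
\[
o_k(1)+\frac1n\sum_i\min\{1,|y_i-y_i^{k}|^2\}.
\]
Since $z_i$ converges in total variation to a Gaussian, the mean of this expression vanishes as $n\to\infty$ and then $k\to\infty$. So \eqref{eq:selim} holds for $\varphi$. It also holds in mean, because $\hx^T$ has bounded entries and $\|\bx\|^2/n$ converges in $L^1$.

\paragraph{Choice of denoisers.}
We show by induction that $\E\hat X_{c,t}^2$ and $\E\hat X_{c,t}X$ can be made arbitrarily close to $\rho-e_c(t)$ for all $c$. For $t=0$, approximate $\E\{X\,|\,V_c\}$ in $L^2$.

Suppose first that the two moments equal $\rho-e_c(t)$ exactly. Then $(P_r,Z_r)$ has the law in \eqref{eq:F}, with $v=v_r$ and $\tau=\ip{W_r}{e(t)}>0$. The variable $P-\frac{v-\tau}{v}Z=\frac\tau vZ-\sqrt\tau G$ is independent of $(Z,\varepsilon)$ and has variance $\tau(v-\tau)/v$. Stein's lemma in this variable shows that the fraction in \eqref{eq:se} equals $\E\{Gg_{r,t}\}/\sqrt\tau$.

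Now let $g_{r,t}$ tend to $\E\{G\,|\,P,Y\}/\sqrt\tau$ in $L^2$. Then $\mu_{c,t+1}$ and $\nu_{c,t+1}$ both tend to $s_c=\sum_r\delta_rW_{rc}F_{v_r}(\ip{W_r}{e(t)})$. The estimator $\E\{X\,|\,s_cX+\sqrt{s_c}G,V_c\}$ has error $e_c(t+1)$.

Given a tolerance at step $t+1$, we therefore make three choices in order. First fix $f_{c,t+1}$ close to this estimator in $L^2$. Next fix $g_{r,t}$ so that $(\mu_{c,t+1},\nu_{c,t+1})$ is close enough to $(s_c,s_c)$. Finally, use continuity in the covariance to choose the tolerance at step $t$. This completes the induction, and \eqref{eq:selim} gives the theorem. \qed

\subsection{Proof of Lemma \ref{lem:seed}}

Rescale the seed rows to vectors $B_i\sim\normal(0,I_N)$, and let $\bx^\circ=\bx_{\rm s}/\|\bx_{\rm s}\|$. Then $z_i=\sqrt{\hat v}\,B_i^\top\bx^\circ$, where $\hat v$ depends only on $\bx$ and tends to $v_0$ in probability. For a Borel set $S$, put $h(z)=\Pout(S\,|\,z)$. The functions $v\mapsto\E\{G^jh(\sqrt vG)\}$ are real analytic on $(0,\infty)$. We write $p=\E h(\sqrt{v_0}G)$.

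\paragraph{The channel is not even.}
Some half-line $S$ with a rational endpoint gives an $h$ that is not even almost everywhere. Up to a positive factor, $\E\{Gh(\sqrt vG)\}$ is the Laplace transform of $t\mapsto h(\sqrt t)-h(-\sqrt t)$ at $1/(2v)$. It therefore vanishes on no interval. Choose $v_0\le\min_rv_r$ with $\mu=\E\{Gh(\sqrt{v_0}G)\}\ne0$. After replacing $S$ by its complement if necessary, $\mu>0$.

Let $\bth$ be the unit vector in the direction of $\sum_{i:y_i\in S}B_i$. The component of this sum along $\bx^\circ$ is $(\beta\mu+o_P(1))N$. Its orthogonal component has squared norm $(\beta p+o_P(1))N^2$, since the orthogonal parts of the rows are independent of the outputs. Hence
\[
\bth^\top\bx^\circ\to\alpha>0,\qquad\alpha^2=\frac{\beta\mu^2}{\beta\mu^2+p}.
\]

\paragraph{The channel is even.}
Choose $S$ so that $h$ is not almost everywhere constant. By uniqueness of Laplace transforms, $\E h(\sqrt vG)$ is not constant in $v$. Its derivative is $\E\{(G^2-1)h(\sqrt vG)\}/(2v)$. So we can choose $v_0\le\min_rv_r$, and complement $S$ if necessary, to obtain $\chi:=\E\{G^2h(\sqrt{v_0}G)\}/p>1$.

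Let $B$ be the matrix of the $N_S$ rows with $y_i\in S$. Let $\bth$ be a leading unit eigenvector of $B^\top B$, multiplied by an independent uniform sign. In an orthonormal basis starting with $\bx^\circ$ we have $B=[b,B']$. Given $\bx$ and $N_S$, the matrix $B'$ is standard Gaussian and independent of $b$. Moreover, $N/N_S\to\vartheta=1/(\beta p)$ and $\|b\|^2/N_S\to\chi$.

By rotational invariance of $B'$, the law of $B^\top B$ depends on $b$ only through its norm. So $B^\top B/N_S$ can be coupled, within $o_P(1)$ in operator norm, to the sample covariance of $N_S$ draws from $\normal(0,\operatorname{diag}(\chi,1,\ldots,1))$. For $\vartheta<\min\{1,(\chi-1)^2\}$, Paul \cite{Paul} shows that the top eigenvalue of the latter tends to $\chi+\chi\vartheta/(\chi-1)$, and that the squared first coordinate of its top eigenvector tends to
\[
\alpha^2=\frac{1-\vartheta/(\chi-1)^2}{1+\vartheta/(\chi-1)}.
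\]
By interlacing, the second eigenvalue is at most $\|B'\|_{\rm op}^2/N_S\to(1+\sqrt\vartheta)^2$, which is strictly smaller than the limit of the first. Thus $|\bth^\top\bx^\circ|\to\alpha$, and $O(\log n)$ power iterations compute $\bth$ up to an error $o_P(1)$.

\paragraph{Conclusion.}
Let $\xi=1$ in the first case. In the second case let $\xi$ be the sign of $\bth^\top\bx^\circ$, which is uniform and independent of $\bx$. Given $\bx$, the law of $\bth$ is invariant under orthogonal maps fixing $\bx^\circ$. So the direction of its component orthogonal to $\bx^\circ$ can be realized as that of the projection of a standard Gaussian vector $\bze$, independent of $(\bx,\xi)$.

The vector $\bu=\sqrt{N/(1-\alpha^2)}\,\bth$ then has the required form, with $s_0=\alpha^2/(\rho(1-\alpha^2))$. In both cases $1-\alpha^2=O(1/\beta)$. Hence $s_0\ge\beta/\beta_0$ for all $\beta\ge\beta_0/\sigma^2$, provided $\beta_0$ is large enough.

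Finally, suppose that the channel is even but the prior is not symmetric. Then $\E\sin(t(\sqrt{s_0}X+G))\ne0$ for some $t$. The average of $\sin(tu_j)$ identifies $\xi$ with probability tending to one, and we replace $(\bu,\bze)$ by $(\xi\bu,\xi\bze)$. \qed

\subsection{Proof of Theorem \ref{thm:sc}}

For later use we allow side information of strength $\lambda\ge0$ on all coordinates, in addition to strength $s_0$ on the seed. Put $U_\lambda(e)=U(e)+\lambda\bar e$ and $F_r=F_{v_r}$. For a sequence $b=(b_\ell)$ of vectors in $(0,\sigma^2]^C$, define
\begin{equation}\label{eq:taus}
\tau_{r,k}[b]=\frac1\omega\sum_{\ell=k-\omega+1}^k\ip{W_r}{b_\ell},\qquad
s_\ell[b]=\frac1\omega\sum_{k=\ell}^{\ell+\omega-1}\sum_r\delta_rF_r(\tau_{r,k}[b])\,W_r\in\reals^C.
\end{equation}
On the coupled rows, the recursion \eqref{eq:bayes} becomes
\[
e_\ell(t+1)=\mmse\big(\lambda+s_0\one\{\ell\text{ is in the seed}\}+s_\ell[e(t)]\big),
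\]
where $e_\ell(t)\in\reals^C$ is $\Lambda$-periodic in $\ell$ and $\mmse$ acts entrywise.

\begin{lemma}\label{lem:wave}
Let $a\in(0,\sigma^2]^C$ and $s_0\ge1/a_{\min}$. There is a vector $b$ with $a\le b\le\sigma^2\one$ such that $e_\ell(T)\le b$ for all $\ell$, and
\[
U_\lambda(b)\le U_\lambda(a)+\frac{\delta\sigma^2}{a_{\min}\,\omega}\Big(1+\frac\Lambda T\Big).
\]
\end{lemma}

\begin{proof}
Let $L=\Lambda-\omega$. We define comparison sequences $b^t$ on $\mathbb Z$. For all $t$, set $b_\ell^t=a$ if $\ell\le0$ and $b_\ell^t=b_L^t$ if $\ell>L$. For $1\le\ell\le L$, set
\[
b_\ell^0=\sigma^2\one,\qquad b_\ell^{t+1}=a\vee\mmse(\lambda+s_\ell[b^t]).
\]
The update preserves order, since $F_r$ and $\mmse$ are non-increasing. By induction, $b_\ell^t$ is non-decreasing in $\ell$ and non-increasing in $t$.

We also have $e_\ell(t)\le b_\ell^t$ for $1-\omega\le\ell\le\Lambda$. The positions $\ell\le0$ and $\ell>L$ in this range belong to the seed, where $e_\ell(t)\le\mmse(s_0)\one\le a$. The update at each remaining position uses only positions in the range, so induction applies. Consequently $e_\ell(T)\le b_L^{t+1}$ for all $\ell$ and all $t<T$.

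Let $S=\sum_r\delta_rF_r(\ip{W_r}{a})W_r$ and $\Gamma=\sigma^2\bar S$. Since $F_r(\tau)\le1/\tau$, we have $\Gamma\le\delta\sigma^2/a_{\min}$. Fix $t$, and abbreviate $s_\ell=s_\ell[b^t]$ and $\tau_{r,k}=\tau_{r,k}[b^t]$. Exchanging the sums in \eqref{eq:taus} gives
\begin{equation}\label{eq:shift}
\sum_{\ell=1}^L\ip{s_\ell}{b_\ell^t-b_{\ell-1}^t}=\sum_r\delta_r\sum_{k\in\mathbb Z}F_r(\tau_{r,k})\,(\tau_{r,k}-\tau_{r,k-1}).
\end{equation}

\emph{The right side.} The sequence $\tau_{r,k}$ rises from $\ip{W_r}{a}$ to $\ip{W_r}{b_L^t}$ in steps of size at most $\sigma^2\ip{W_r}{\one}/\omega$. A Riemann sum of a monotone function differs from the integral by at most the mesh times the total variation. Since $b_L^{t+1}\le b_L^t$, the right side of \eqref{eq:shift} is at least
\begin{equation}\label{eq:right}
\sum_r\delta_r\int_{\ip{W_r}{a}}^{\ip{W_r}{b_L^{t+1}}}F_r(\tau)\,d\tau-\frac\Gamma\omega.
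\end{equation}

\emph{The left side.} Write $b^t=b^{t+1}+D^t$, so that $D^t\ge0$ and $D_0^t=0$. Suppose that $b^{t+1}_{\ell,c}>b^{t+1}_{\ell-1,c}$. Then $b^{t+1}_{\ell,c}>a_c$, so $b^{t+1}_{\ell,c}=\mmse(\lambda+s_{\ell,c})$. The supremum defining $\Phi(b^{t+1}_{\ell,c})$ is thus attained at $\lambda+s_{\ell,c}$, and
\[
(\lambda+s_{\ell,c})\,(b^{t+1}_{\ell,c}-b^{t+1}_{\ell-1,c})\le\Phi(b^{t+1}_{\ell-1,c})-\Phi(b^{t+1}_{\ell,c}).
\]
This is also true when the two entries are equal. Summing over $\ell$ and averaging over $c$,
\begin{equation}\label{eq:left}
\sum_{\ell=1}^L\ip{s_\ell}{b_\ell^{t+1}-b_{\ell-1}^{t+1}}\le\Phi(a)-\Phi(b_L^{t+1})-\lambda\ip{b_L^{t+1}-a}{\one}.
\end{equation}
By \eqref{eq:taus}, $s_\ell\le S$ and $s_\ell-s_{\ell+1}\le S/\omega$. Summation by parts then gives
\begin{equation}\label{eq:rem}
\sum_{\ell=1}^L\ip{s_\ell}{D_\ell^t-D_{\ell-1}^t}\le\frac1\omega\sum_{\ell=1}^{L-1}\ip{S}{D_\ell^t}+\ip{S}{D_L^t}=:Q_t.
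\end{equation}

Combining \eqref{eq:shift}--\eqref{eq:rem}, we obtain $U_\lambda(b_L^{t+1})-U_\lambda(a)\le\Gamma/\omega+Q_t$. Since $\sum_tD_\ell^t\le\sigma^2\one$, we have $\sum_{t<T}Q_t\le\Gamma(L/\omega+1)=\Gamma\Lambda/\omega$. Hence $Q_t\le\Gamma\Lambda/(\omega T)$ for some $t<T$, and $b=b_L^{t+1}$ has the required properties.
\end{proof}

To prove Theorem \ref{thm:sc}, note that Lemma \ref{lem:seed} gives $s_0\ge1/a_{\min}$. The output of \eqref{eq:gamp} is Lipschitz in $\bu$, with a constant that is bounded when $\|\bA\|_{\rm op}$ is. So we may replace $\bu$ on the seed by $\sqrt{s_0}\xi\bx_{\rm s}+\bze$. If $\xi$ is random, the model is symmetric. In that case $\xi\bx$ has i.i.d.\ $P_X$ entries, and the coupled rows follow \eqref{eq:glm}, in law, with signal $\xi\bx$. In every case Theorem \ref{thm:se} and Lemma \ref{lem:wave} with $\lambda=0$ bound $\lim\frac1n\|\hx^T-\xi\bx\|^2$ by the right side of \eqref{eq:sc}. The argument for \eqref{eq:selim} also shows that $\frac1n\|\hx^T+\xi\bx\|^2$ converges. So $\cL(\hx^T)$ converges and satisfies the same bound. \qed

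\subsection{Proof of Theorem \ref{thm:lower}}

Let $\bu_\lambda=\sqrt\lambda\,\bx+\bze$, where $\bze\sim\normal(0,I_n)$ is independent of everything else. Define
\[
\psi_n(\lambda)=\frac2n\,I(\bx;\by,\bu_\lambda\,|\,\bA),\qquad
\psi(\lambda)=\min_{e\in[0,\sigma^2]^C}\{\Phi(e)+\cK(e)+\lambda\bar e\}.
\]
By the I-MMSE relation \cite{GSV}, $\psi_n'(\lambda)$ is the per-coordinate MMSE given $(\bA,\by,\bu_\lambda)$. Both functions are $\sigma^2$-Lipschitz.

\begin{prop}\label{prop:mi}
If the channel has finitely many outputs, then $\psi_n(\lambda)\to\psi(\lambda)$ for all $\lambda\ge0$.
\end{prop}

We prove the proposition first, and then pass to general channels by quantization.

\subsubsection{The information in one measurement}

Consider a new row $A_\star$ from a fixed block design. Denote its entry variances by $w_j/n$, its limiting measurement variance by $v$, and its output by $y_\star$. Let $\cH$ be any other data such that $(\bx,\cH)$ is independent of $\bze$, of $A_\star$ and of the noise in $y_\star$. Put
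\[
\tau(\lambda)=\frac1n\sum_jw_j\var(x_j\,|\,\cH,\bu_\lambda).
\]

\begin{lemma}\label{lem:row}
Suppose that the channel has finitely many outputs. For every $\lambda_1<\infty$, uniformly in $\cH$,
\[
\int_0^{\lambda_1}\big|\,2I(\bx;A_\star,y_\star\,|\,\cH,\bu_\lambda)-\E K_v(\tau(\lambda))\,\big|\,d\lambda\to0.
\]
\end{lemma}

\begin{proof}
Let $\cF=(\cH,\bu_\lambda)$, and let $\tilde\bx$ and $\Sigma_\lambda$ be the conditional mean and covariance of $\bx$ given $\cF$. Raising $\lambda$ by $t$ amounts to observing $\sqrt t\,\bx$ in fresh Gaussian noise. The best conditionally linear estimator gives
\[
\E\operatorname{tr}\Sigma_\lambda-\E\operatorname{tr}\Sigma_{\lambda+t}\ge t\,\E\operatorname{tr}\{\Sigma_\lambda^2(I+t\Sigma_\lambda)^{-1}\}.
\]
By Fatou's lemma, $-\frac d{d\lambda}\E\operatorname{tr}\Sigma_\lambda\ge\E\|\Sigma_\lambda\|_F^2$ almost everywhere. Hence $\int_0^\infty\E\|\Sigma_\lambda\|_F^2\,d\lambda\le n\sigma^2$, and $\E\|\Sigma_\lambda\|_F^2\le n^{3/2}$ outside a set of measure at most $\sigma^2/\sqrt n$. The integrand in the lemma is bounded. So it suffices to show that it vanishes along any sequence of data $\cF$ with $\E\|\Sigma\|_F^2=o(n^2)$.

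Write $(a,b)_w=\frac1n\sum_jw_ja_jb_j$, and let $\bx^1,\bx^2$ be conditionally independent copies of $\bx$ given $\cF$. The conditional second moments of $(\bx^1-\tilde\bx,\bx^2-\tilde\bx)_w$ and $(\bx^1-\tilde\bx,\tilde\bx)_w$ are at most
\[
w_{\max}^2\|\Sigma\|_F^2/n^2\qquad\text{and}\qquad w_{\max}^2\|\Sigma\|_F\|\tilde\bx\|^2/n^2.
\]
Both are $o_P(1)$. Also $(\bx,\bx)_w\to v$ in $L^1$. With $q=(\tilde\bx,\tilde\bx)_w$, we conclude that
\begin{equation}\label{eq:overlap}
(\bx^1,\bx^2)_w=q+o_P(1),\qquad(\bx^1,\tilde\bx)_w=q+o_P(1),\qquad q+\tau=v+o_P(1).
\end{equation}
Let $q'=\min(q,v)$ and $\tau'=v-q'$, so that $\tau'=\tau+o_P(1)$. Let $P=\sqrt{q'/q}\,A_\star^\top\tilde\bx$, with $P=0$ if $q=0$. Given $\cF$, we have exactly $P\sim\normal(0,v-\tau')$.

We claim that for every bounded measurable $h$,
\begin{equation}\label{eq:clt}
\E\Big(\E\{h(A_\star^\top\bx)\,|\,\cF,A_\star\}-\E_Gh(P+\sqrt{\tau'}G)\Big)^2\to0.
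\end{equation}
Expanding the square gives three terms of the form $\E h(Z_1)h(Z_2)$, with coefficients $1,-2,1$. The pairs $(Z_1,Z_2)$ are
\[
(A_\star^\top\bx^1,\,A_\star^\top\bx^2),\qquad(A_\star^\top\bx^1,\,P+\sqrt{\tau'}G),\qquad(P+\sqrt{\tau'}G,\,P+\sqrt{\tau'}G').
\]
Given $(\cF,\bx^1,\bx^2)$, each pair is centered Gaussian. By \eqref{eq:overlap}, each has variances $v+o_P(1)$ and covariance $q+o_P(1)$. For bounded Lipschitz $h$, the expectation of $h(Z_1)h(Z_2)$ is uniformly continuous in the covariance matrix, and \eqref{eq:clt} follows. For general $h$, approximate in $L^2(\normal(0,v))$ by bounded Lipschitz functions. Jensen's inequality controls the error in both terms of \eqref{eq:clt}, because $P+\sqrt{\tau'}G\sim\normal(0,v)$ and $A_\star^\top\bx$ converges to this law in total variation.

Apply \eqref{eq:clt} to $h=\Pout(y\,|\,\cdot)$ for each output $y$. Entropy is uniformly continuous on the simplex. So $H(y_\star\,|\,\cF,A_\star)$ is within $o(1)$ of the mean of the scalar entropy $H(Y\,|\,P)$ in \eqref{eq:F}, evaluated at $\tau'$. Also $H(y_\star\,|\,\bx,A_\star)\to H(Y\,|\,Z)$, by convergence in total variation. By \eqref{eq:K}, twice the difference is $\E K_v(\tau')+o(1)=\E K_v(\tau)+o(1)$.
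\end{proof}

\subsubsection{Proof of Proposition \ref{prop:mi}}

In both bounds we replace the rows of $\bA$ one at a time by other observations. At each step, $\cH$ consists of the rows, outputs and replacements that the step leaves unchanged. By the chain rule, the step changes the mutual information by a difference of two informations conditional on $(\cH,\bu_\lambda)$. Lemma \ref{lem:row} yields inequalities averaged over any fixed interval of $\lambda$. They then hold pointwise, since the normalized informations are $\sigma^2$-Lipschitz in $\lambda$.

\paragraph{Upper bound.}
Fix $e\in(0,\sigma^2]^C$, and put $\tau_r^0=\ip{W_r}{e}$ and $F_r^0=F_r(\tau_r^0)$. Replace a row of block $r$ by an observation of the vector $(\sqrt{w_jF_r^0/n}\,x_j)_{j\in[n]}$ in fresh standard Gaussian noise.

For a constant $c_0$, this observation is a degraded version of an increase of $\lambda$ by $c_0/n$. By the I-MMSE relation, twice its conditional information is at least $F_r^0\,\E\tau(\lambda+c_0/n)$. The shift by $c_0/n$ changes an integral over $\lambda$ by $O(1/n)$. By Lemma \ref{lem:row} and concavity, the replacement therefore lowers twice the information, on average over $\lambda$, by at most
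\[
\E\{K_{v_r}(\tau)-F_r^0\tau\}+o(1)\le K_{v_r}(\tau_r^0)-F_r^0\tau_r^0+o(1).
\]
After all replacements, block $c$ is seen through a scalar Gaussian channel of strength $\lambda+s_c+o(1)$, where $s=\sum_r\delta_rF_r^0W_r$. Since $\sum_r\delta_rF_r^0\tau_r^0=\ip se$,
\[
\limsup_n\psi_n(\lambda)\le\frac1C\sum_c\{J(\lambda+s_c)-s_ce_c\}+\cK(e)\le\Phi(e)+\lambda\bar e+\cK(e).
\]
Taking the infimum over $e$ gives $\limsup_n\psi_n\le\psi$.

\paragraph{Lower bound.}
For an integer $j\ge2$, take $\omega=j^2$, $\Lambda=T=j^4$ and $s_0=j/\sigma^2$. Replace each row of block $r$ by a coupled row of type $(r,k)$, where $k$ is uniform and is revealed. The average over $k$ of $W_{(r,k),(c,\ell)}$ is $W_{rc}$. So the variable $\tau$ of the old row is the average of the variables $\tau$ of its $\Lambda$ possible replacements. By Lemma \ref{lem:row} and the concavity of $K_{v_r}$, a replacement raises the information, on average over $\lambda$, by at most $o(1)$.

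Each row carries a bounded amount of information. Correcting the random numbers of rows of each type to their prescribed values thus changes the information by $O(\sqrt n)$. Now add Gaussian side information of strength $s_0$ on the seed. This raises the normalized information by at most $\sigma^2s_0\omega/\Lambda+o(1)=1/j+o(1)$. Writing $\psi_{n,j}$ for the normalized information of the resulting model, we have
\begin{equation}\label{eq:compare}
\psi_n(\lambda)\ge\psi_{n,j}(\lambda)-1/j-o(1).
\end{equation}

The derivative $\psi_{n,j}'(\lambda)$ is an MMSE, so it is at most $\sigma^2$ and at most the error of GAMP. Let $e^\lambda$ minimize $U_\lambda$. Apply Theorem \ref{thm:se} and Lemma \ref{lem:wave} with $a=e^\lambda\vee(\sigma^2/j)\one$. Using \eqref{eq:floor}, we get $\limsup_n\psi_{n,j}'(\lambda)\le\bar b$ for some $b$ with
\[
U_\lambda(b)\le\min U_\lambda+\cK\big((\sigma^2/j)\one\big)+(\lambda\sigma^2+2\delta)/j.
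\]
As $j\to\infty$, every limit point of these vectors $b$ minimizes $U_\lambda$. The mean of any minimizer is a supergradient of the concave function $\psi$ at $\lambda$. Hence
\[
\limsup_j\,\limsup_n\,\psi_{n,j}'(\lambda)\le\psi'(\lambda)\quad\text{for almost every }\lambda.
\]

Let $\lambda_1>\lambda$. Since $\psi_{n,j}(\lambda_1)\ge J(\lambda_1)$, we have $\psi_{n,j}(\lambda)\ge J(\lambda_1)-\int_\lambda^{\lambda_1}\psi_{n,j}'$. Now \eqref{eq:compare} and the reverse Fatou lemma, applied in $n$ and then in $j$, give
\[
\liminf_n\psi_n(\lambda)\ge\psi(\lambda)+J(\lambda_1)-\psi(\lambda_1).
\]
The choice $e=\mmse(\lambda_1)\one$ in the definition of $\psi$ shows that $\psi(\lambda_1)\le J(\lambda_1)+\cK(\mmse(\lambda_1)\one)$. The last term vanishes as $\lambda_1\to\infty$. \qed

\subsubsection{From mutual information to estimation error}

Let $Y^{(k)}$ be the quantizations of $Y$ along nested finite partitions that generate the Borel sets. Let $\psi^{(k)}$ be the corresponding limits in Proposition \ref{prop:mi}. By Lemma \ref{lem:F}, the functions $F_{v_r}^{(k)}$ increase to the integrable function $F_{v_r}$. Hence $\psi^{(k)}\to\psi$.

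Let $v$ be as in \textbf{(F)}. Let $\cE$ be the event that $\var(z_i\,|\,\bx)\in[\frac12\min_rv_r,\,v]$ for all $i$. It depends only on $\bx$, and its probability tends to one. Let $\by'$ consist of $\by^{(k)}$, the indicator of $\cE$, and also $\by$ when $\cE$ occurs.

Let $Q$ be the law of $\varphi(Z_v,\varepsilon)$. Let $d_k(z)\ge0$ be the conditional divergence, given $Y^{(k)}$, of $\Pout(\cdot\,|\,z)$ from $Q$. By \textbf{(F)},
\[
\E d_k(Z_v)=I(Z_v;Y)-I(Z_v;Y^{(k)})\to0.
\]
On $\cE$, the density of $z_i$ given $\bx$ is at most a constant times that of $Z_v$. Bounding mutual information by the divergence from the product of the laws $Q(\cdot\,|\,y_i^{(k)})$, we obtain
\[
I(\bx;\by'\,|\,\bA,\by^{(k)})\le\log2+\sum_i\E\{\one_{\cE}\,d_k(z_i)\}\le\log2+n\,o_k(1).
\]
The chain rule gives $I(\bx;\bu_\lambda\,|\,\bA,\by')\ge I(\bx;\bu_\lambda\,|\,\bA,\by^{(k)})-I(\bx;\by'\,|\,\bA,\by^{(k)})$. So by Proposition \ref{prop:mi},
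\begin{equation}\label{eq:slope}
\liminf_n\frac2nI(\bx;\bu_\lambda\,|\,\bA,\by')\ge\psi^{(k)}(\lambda)-\psi^{(k)}(0)-o_k(1).
\end{equation}

Now take any estimators $\hx$. We may pass to a subsequence on which $\E\cL^\pm(\hx)$ converges to its lower limit, and assume that this limit is finite. Then $\E\|\hx\|^2=O(n)$. The estimator $\hx'=\one_{\cE}\hx$ uses only $(\bA,\by')$, and $\E\cL^\pm(\hx')\le\E\cL^\pm(\hx)+o(1)$.

Given $\bu_t$ with $t>0$, multiply $\hx'$ by the sign of $\bu_t^\top\hx'$. If this is the wrong sign, the squared error grows by $4|\bx^\top\hx'|\le4|\bze^\top\hx'|/\sqrt t$, and the last quantity has mean $O(\sqrt{n/t})$. The per-coordinate MMSE given $(\bA,\by',\bu_t)$ is therefore at most $\E\cL^\pm(\hx')+O(1/\sqrt{nt})$. Integrate over $t\in(0,\lambda)$, use the I-MMSE relation and \eqref{eq:slope}, and let $k\to\infty$. This gives
\[
\liminf_n\E\cL^\pm(\hx)\ge\frac{\psi(\lambda)-\psi(0)}\lambda\ge\overline{e^\lambda}.
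\]
As $\lambda\downarrow0$, every limit point of $e^\lambda$ minimizes $U$, and so has mean at least $E^*(\cD)$. \qed

\subsection{Proof of Theorem \ref{thm:noiseless}}

\subsubsection{Proof of Part 1}

We first show that $\liminf_{\tau\downarrow0}\tau F_\rho(\tau)\ge\kappa$. In \eqref{eq:F}, define $\hat G$ to be $(Y-\varphi(P))/(\sqrt\tau\varphi'(P))$ clipped to $[-M,M]$ if $\varphi'(P)$ exists and is nonzero, and $0$ otherwise. By dominated convergence,
\[
1-\tau F_\rho(\tau)\le\E(G-\hat G)^2\to1-\kappa+\kappa\,\E(|G|-M)_+^2\qquad\text{as }\tau\downarrow0.
\]
Letting $M\to\infty$ proves the claim.

Since $\mmse(s)\le1/s$, the supremum defining $\Phi(k^{-2})$ is attained at some $s\le k^2$. Conditioning on $\lfloor kX\rfloor$ then gives
\[
\Phi(k^{-2})\le J(k^2)\le2H(\lfloor kX\rfloor)+\log2.
\]
Choose $\delta'<\delta$ with $\kappa\delta'>\underline d$, and let $\cD$ have $R=C=W=1$ and rate $\delta'$. Along a sequence of $k$ that attains $\underline d$,
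\[
U(k^{-2})\le2\big(\underline d-\kappa\delta'+o(1)\big)\log k\to-\infty.
\]
We may assume $\gamma<\sigma^2$. Pick $a<\gamma/2$ with $U(a)\le\min_{[\gamma/2,\sigma^2]}U-1$. Take $\beta=\beta_0/a$, $\omega>2\delta\sigma^2/a$, and $T=\Lambda>\omega$ with $\beta\omega/\Lambda\le\delta-\delta'$. Every $b$ in \eqref{eq:sc} is then below $\gamma/2$, and Theorem \ref{thm:sc} with tolerance $\gamma/2$ gives the result. \qed

\subsubsection{Proof of Part 2}

Fix $\kappa\delta<d_1<d_2<d_3<d_{\rm ac}$. We can write $P_X=d_3P_1+(1-d_3)P_2$, where for some $M\ge1$ the law $P_1$ is supported in $[-M,M]$ and has density at most $M$. Let $S$ be the set of coordinates drawn from $P_1$. With probability tending to one, $k:=|S|\ge d_2n$.

Let $\Pi=[m]$ for phase retrieval, and $\Pi=\{i:z_i>0\}$ for rectified linear regression. In both cases $\by$ is determined by $\Pi$ and $(z_i)_{i\in\Pi}$. Given $\bx$, the $z_i$ are independent and symmetric. Hence $|\Pi|\le k_1:=\lfloor d_1n\rfloor$ with probability tending to one.

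Condition on $\bA$, $S$, the coordinates outside $S$ and any randomness of the estimator. Fix a value of $\Pi$ with $|\Pi|\le k_1$, and a sign. Among the $\bx_S$ that produce this $\Pi$, the estimate depends only on the projection of $\bx_S$ onto a fixed subspace of dimension $k_1$. A ball of radius $t\sqrt n$ in dimension $j\le n$ has volume at most $(2\pi \mathrm e)^{n/2}t^j$. By Fubini's theorem, those $\bx_S\in[-M,M]^k$ that produce $\Pi$ and lie within $\theta\sqrt n$ of $\pm\hx_S$ form a set of volume at most $(2\pi\mathrm e)^nM^{k_1}\theta^{k-k_1}$.

Summing over $\Pi$ and the sign gives, for $\theta<1$,
\[
\mathbb P\big(\cL^\pm(\hx)\le\theta^2\big)\le o(1)+2^{m+1}(2\pi\mathrm eM^2)^n\,\theta^{(d_2-d_1)n}.
\]
This tends to zero for a small $\theta>0$ that does not depend on the design. Take $c=\theta^2$. \qed

\section{Discussion and future directions}\label{sec:disc}

We have shown that a designer who may choose among block Gaussian matrices loses nothing asymptotically by insisting on efficient estimation. Our setting differs from that of \cite{PHV} in a few respects. We assume i.i.d.\ signal and noise, which is the setting of the MMSE benchmark, and we prove convergence in probability and in mean rather than almost surely. Our denoisers are smooth approximations of the Bayes denoisers. Our designs respect the same measurement strength, but their columns have unequal norms: the seed receives extra energy and a few columns receive none. We do not know whether Theorem \ref{thm:main} holds for every channel when equal column norms are required.

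Corollary \ref{cor:gap} expresses the optimal error as an infimum over designs. It would be useful to know when time sharing between i.i.d.\ designs already attains it. We also do not expect the exponents in Theorem \ref{thm:main} to be sharp. Finally, our arguments use Gaussian entries throughout, and the questions in \cite{PHV} about rotationally invariant and DCT-based blocks are not addressed here.

\appendix

\section{Properties of the output channel}

Versions of the following facts appear in \cite{BKMMZ} under regularity assumptions. We prove them for an arbitrary channel.

\begin{lemma}\label{lem:F}
The function $F_v$ is non-increasing, satisfies $0\le F_v(\tau)\le1/\tau$, and obeys \eqref{eq:K}. Along nested finite quantizations that generate the Borel sets, $F_v^{(k)}\uparrow F_v$. Under \textbf{(F)}, $K_{v_r}(v_r)<\infty$ for every $r$.
\end{lemma}

\begin{proof}
The bound $F_v(\tau)\le1/\tau$ is Jensen's inequality. The convergence $F_v^{(k)}\uparrow F_v$ is martingale convergence in $L^2$.

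Let $B$ be a standard Brownian motion, and put $Z=B_v$ and $P_\tau=B_{v-\tau}$. Then $F_v(\tau)=\E g_\tau^2$, where $g_\tau=\E\{(Z-P_\tau)/\tau\,|\,P_\tau,Y\}$. Let $\tau<\tau'$. The mean of a Brownian bridge gives
\[
\E\{(Z-P_\tau)/\tau\,|\,P_{\tau'},Z,\varepsilon\}=(Z-P_{\tau'})/\tau'.
\]
By the Markov property, $g_\tau$ is unchanged if we also condition on $P_{\tau'}$. Hence $g_{\tau'}=\E\{g_\tau\,|\,P_{\tau'},Y\}$, and $F_v(\tau')\le F_v(\tau)$.

To prove \eqref{eq:K}, suppose first that there are finitely many outputs, and discard those of probability zero. The functions $\pi_y(t,p)=\E\Pout(y\,|\,p+\sqrt{v-t}\,G)$ are smooth and positive for $t<v$. Each $\pi_y(t,B_t)$ is a bounded martingale that converges to $\Pout(y\,|\,Z)$ as $t\uparrow v$. Differentiating the Gaussian kernel shows that $\sum_y\E\{(\partial_p\pi_y)^2/\pi_y\}=F_v(v-t)$. Apply It\^o's formula to the bounded process $\sum_y\pi_y\log\pi_y$, with localization. For $s<t<v$ this gives
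\[
H(Y\,|\,B_s)-H(Y\,|\,B_t)=\frac12\int_{v-t}^{v-s}F_v(\tau)\,d\tau.
\]
Letting $t\uparrow v$ proves \eqref{eq:K}. For a general channel, quantize the output and use monotone convergence on both sides.

Finally, let $v$ be as in \textbf{(F)}, and let $Q$ be the law of $\varphi(Z_v,\varepsilon)$. The density of $Z_{v_r}$ is at most $\sqrt{v/v_r}$ times that of $Z_v$. Therefore
\[
\tfrac12K_{v_r}(v_r)\le\E D\big(\Pout(\cdot\,|\,Z_{v_r})\,\|\,Q\big)\le\sqrt{v/v_r}\;I(Z_v;\varphi(Z_v,\varepsilon))<\infty.\qedhere
\]
\end{proof}

\end{document}
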